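# Maximal relative free entropy by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlyakhtenko proved that, at fixed total second moment, the relative microstates free entropy $\chi(X_1,\dots,X_n\mid B)$ is maximized exactly by a semicircular family free from $B$. We give a short, self-contained proof. Both implications follow from one estimate, obtained by a single Gaussian integration by parts. The proof uses no change-of-variables formula, asymptotic freeness theorem, concentration theorem or transportation inequality.

## 1. The theorem and earlier proofs

Let $(M,\tau)$ be a tracial von Neumann algebra and $B\subset M$ a unital von Neumann subalgebra. Let $X=(X_1,\dots,X_n)$ be a self-adjoint tuple in $M$. The letter $Y$ always denotes a finite self-adjoint tuple $(Y_1,\dots,Y_m)$ in $B$. On $k\times k$ matrices we also write $\tau=k^{-1}\operatorname{Tr}$. Lebesgue measure $\lambda$ on $(M_k^{sa})^n$ comes from the inner product $\sum_j\operatorname{Tr}(x_jx_j')$.

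For $y\in(M_k^{sa})^m$, let $\Gamma_R(X|y;k,l,\varepsilon)$ be the set of $x\in(M_k^{sa})^n$ such that all $x_j$ and $y_i$ have operator norm at most $R$ and
$$|\tau(w(x,y))-\tau(w(X,Y))|<\varepsilon$$
for every word $w$ of length at most $l$. Following [S], put
$$\chi_R(X|Y)=\inf_{l,\varepsilon}\ \operatorname*{Lim}_{k}\Big(\frac1{k^2}\sup_y\log\lambda\big(\Gamma_R(X|y;k,l,\varepsilon)\big)+\frac n2\log k\Big),$$
$$\chi(X|B)=\inf_Y\sup_R\chi_R(X|Y).$$
Here $\operatorname{Lim}$ is either $\limsup$ or the limit along a free ultrafilter $\omega$. The second choice gives the quantity $\chi^\omega$ of [S]. Everything below holds for both.

Call $X$ *standard over $B$* if the $X_j$ are semicircular of mean $0$ and variance $1$, and $X_1,\dots,X_n,B$ are free.

**Theorem** (Shlyakhtenko [S, Theorem 4.5]). *Suppose that $B$ embeds, preserving the trace, in an ultrapower of the hyperfinite $\mathrm{II}_1$ factor, and that $\sum_j\tau(X_j^2)=n$. Then*
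$$\chi(X|B)\le \frac n2\log 2\pi e,$$
*with equality if and only if $X$ is standard over $B$.*

We use the numbering of the preprint of [S]. Its Theorem 4.5 misprints the maximum as $n\log 2\pi e$; the value above is that of its Corollary 2.9.

### Earlier proofs

The case $B=\mathbb C$ is due to Voiculescu [V2]. I know three routes to the theorem.

1. **Change of variables.** The proof in [S] differentiates a change-of-variables formula for noncommutative power series with coefficients in $B$. It then characterizes semicircular families by their conjugate variables [V3]. Attainment of the maximum uses strengthened asymptotic freeness [V4].
2. **Comparison with $\chi^*$.** Jekel and Pi [JP] prove $\chi(X|B)\le\chi^*(X:B)$, extending [BCG]. This reduces uniqueness to the equality case for non-microstates entropy. Attainment needs a separate argument.
3. **Concentration.** For $B=\mathbb C$, uniqueness follows from the free Talagrand inequality of Hiai and Ueda [HU, Corollary 2.3]. The underlying principle adapts to general $B$. Truncated moments of Gaussian matrices concentrate around their means, and Voiculescu's asymptotic freeness theorem [V1, V4] identifies those means. This is the shortest earlier route I know, but its work lies in those two theorems.

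### What is new

The contribution is the proof. We estimate the error in the recursion satisfied by semicircular moments, instead of the moments themselves. This error is a Gaussian divergence. Its mean is therefore exactly zero, and the integration by parts that shows this also gives its exponential tail bound. One computation thus replaces both inputs of the third route. The bound is independent of $R$, so we need no theorem on removing the norm cutoff either.

The individual devices have precedents. The differential inequality for a moment generating function is in the style of Chatterjee [C]. Resolvent test functions appear in [CG]. The recursion is the Schwinger–Dyson equation, used to identify limits of matrix models in [GM, CGM]. Guionnet and Novak [GN] prove a subgaussian bound for its error in unitary models.

Sections 2–4 contain the whole proof. Section 5, which that proof does not use, recovers the two companion maximization statements of [S]. The general change-of-variables and matrix-compression formulas of [S] are neither used nor reproved.

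## 2. The moment recursion

For a word $w$ in the letters $x_1,\dots,x_n,y_1,\dots,y_m$, put
$$\partial_jw=\sum_{w=ux_jv}u\otimes v,$$
summing over the occurrences of $x_j$. For self-adjoint tuples $x,y$ in any tracial von Neumann algebra, define
$$\Delta^{j,w}(x,y)=\tau(x_jw)-\sum_{w=ux_jv}\tau(u)\tau(v),\tag{1}$$
with all words evaluated at $(x,y)$. Both definitions extend linearly to polynomials $w$. The following lemma is well known; we include its proof.

**Lemma 1.** *$X$ is standard over $B$ if and only if $\Delta^{j,w}(X,Y)=0$ for all $Y,j,w$.*

*Proof.* Suppose $X$ is standard. Define the Chebyshev polynomials by $p_{-1}=0$, $p_0=1$ and $xp_r=p_{r+1}+p_{r-1}$. They are orthogonal for the semicircle law, and induction gives
$$\partial p_r=\sum_{a+b=r-1}p_a\otimes p_b.$$

Consider products of factors $p_r(x_i)$ with $r\ge1$ and polynomials $b(y)$ with $\tau(b(Y))=0$. Call such a product *reduced* if adjacent factors involve different members of the list $x_1,\dots,x_n,y$. Reduced products, including the empty product $1$, span all polynomials. By freeness, every nonempty one has trace zero at $(X,Y)$.

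Let $w$ be reduced. By the three-term recursion, $\tau(x_jw)$ equals $1$ if $w=x_j$ and $0$ otherwise. The same holds for $(\tau\otimes\tau)(\partial_jw)$. Indeed, each term of $\partial_jw$ is a tensor product of two reduced products, and both are empty only if $w=x_j$. Hence (1) vanishes.

Conversely, any word containing an $x$-letter can be rotated to the form $x_jw$. So the vanishing of (1) determines all moments of $(X,Y)$ from those of $Y$, by induction on the number of $x$-letters. By the first part, these are the moments of a standard family, which exists in a free product with $B$. ∎

## 3. The estimate

Let $\gamma_k$ be the Gaussian probability measure on $(M_k^{sa})^n$ given by
$$d\gamma_k=\Big(\frac{k}{2\pi}\Big)^{nk^2/2}\exp\Big(-\frac{k^2}2\sum_j\tau(x_j^2)\Big)\,d\lambda.\tag{2}$$

We replace (1) by a bounded version. Fix $j$, a word $w$ and $s>0$. For self-adjoint $a$, put $\tilde a=a(1+\mathrm isa)^{-1}$. For a word $u$, let $\tilde u$ be its value at $(\tilde x,\tilde y)$. With $q=(1+\mathrm isx_j)^{-1}$, define
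$$\Delta_s(x,y)=\tau(\tilde x_j\tilde w)+\mathrm is\,\tau(q)\tau(q\tilde w)-\sum_{w=ux_jv}\tau(q\tilde uq)\,\tau(q\tilde v).$$
If all variables have norm at most $R$, then $\|q-1\|\le sR$ and $\|\tilde a-a\|\le sR^2$. Therefore, uniformly over such variables in all tracial von Neumann algebras,
$$\Delta_s\longrightarrow\Delta^{j,w}\qquad(s\to0).\tag{3}$$

**Lemma 2.** *There is a constant $C>0$, depending only on $w$ and $s$, such that for all $k$, all $y\in(M_k^{sa})^m$, all $|\zeta|=1$ and all $\delta>0$,*
$$\gamma_k\{x:\operatorname{Re}(\zeta\Delta_s(x,y))\ge\delta\}\le e^{-k^2\delta^2/(2C)}.$$

*Proof.* Let $D_h$ denote differentiation in $x_j$ in the direction $h\in M_k^{sa}$. Then
$$\|q\|\le1,\qquad\|\tilde a\|\le 1/s,\qquad D_hq=-\mathrm is\,qhq,\qquad D_h\tilde x_j=qhq.$$
Put $W=q\tilde w$. These formulas and the product rule give
$$\|W\|\le C_1,\qquad |D_h\Delta_s|\le C_2\|h\|,\tag{4}$$
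with positive constants depending only on $w$ and $s$. They also give
$$D_hW=-\mathrm is\,q\,h\,q\tilde w+\sum_{w=ux_jv}q\tilde uq\,h\,q\tilde v.$$

Let $(e_\alpha)$ be an orthonormal basis of $M_k^{sa}$. It is also a complex orthonormal basis of $M_k$. Computing the trace of the linear map $h\mapsto ahb$ in this basis and in the basis of matrix units, we get
$$\sum_\alpha\operatorname{Tr}(e_\alpha ae_\alpha b)=k^2\tau(a)\tau(b).\tag{5}$$
Write $\xi_\alpha=\operatorname{Tr}(e_\alpha x_j)$ and $W_\alpha=\operatorname{Tr}(e_\alpha W)$. By (5),
$$k^2\Delta_s=\sum_\alpha\big(k\xi_\alpha W_\alpha-D_{e_\alpha}W_\alpha\big).$$
Under $\gamma_k$, the $\xi_\alpha$ are independent $N(0,1/k)$ variables, so $\mathbb E[k\xi_\alpha\varphi]=\mathbb E[D_{e_\alpha}\varphi]$. Take $\varphi=W_\alpha g$, where $g$ is smooth and bounded with bounded gradient, and sum over $\alpha$:
$$k^2\,\mathbb E[\Delta_s\,g]=\mathbb E\sum_\alpha W_\alpha D_{e_\alpha}g.\tag{6}$$

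Now put $f=\operatorname{Re}(\zeta\Delta_s)$, $V=\frac12(\zeta W+\bar\zeta W^*)$ and $Z(t)=\mathbb Ee^{tf}$. Take $g=e^{tf}$ in (6), multiply by $\zeta$ and take real parts. By (4), with $C=C_1C_2$,
$$k^2Z'(t)=t\,\mathbb E\big[(D_Vf)\,e^{tf}\big]\le Ct\,Z(t)\qquad(t\ge0).$$
Hence $Z(t)\le e^{Ct^2/(2k^2)}$. Markov's inequality with $t=k^2\delta/C$ finishes the proof. ∎

## 4. Proof of the theorem

**The upper bound.** For $l\ge2$, every $x\in\Gamma_R(X|y;k,l,\varepsilon)$ satisfies $|\sum_j\tau(x_j^2)-n|<n\varepsilon$. The infimum defining $\chi_R$ is a monotone limit as $l\to\infty$ and $\varepsilon\to0$. So (2) gives
$$\chi_R(X|Y)=\frac n2\log2\pi e+\inf_{l,\varepsilon}\operatorname*{Lim}_k\frac1{k^2}\sup_y\log\gamma_k\big(\Gamma_R(X|y;k,l,\varepsilon)\big).\tag{7}$$
The last term is at most zero, because $\gamma_k$ is a probability measure.

**If $X$ is not standard, the inequality is strict.** By Lemma 1, some $\Delta^{j,w}(X,Y)$ is nonzero. By (3), we can fix $s>0$ and $|\zeta|=1$ with
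$$\zeta\Delta_s(X,Y)=2\delta>0.$$

Let $R$ exceed the norms of all $X_j$ and $Y_i$. Approximate $a\mapsto(1+\mathrm isa)^{-1}$ uniformly on $[-R,R]$ by polynomials. This shows that, on variables of norm at most $R$, the function $\Delta_s$ is a uniform limit of polynomials in moments. So for suitable $l$ and $\varepsilon$, and for all $k$ and $y$,
$$\Gamma_R(X|y;k,l,\varepsilon)\subset\{x:\operatorname{Re}(\zeta\Delta_s(x,y))\ge\delta\}.$$
Lemma 2 and (7) give
$$\chi_R(X|Y)\le\frac n2\log2\pi e-\frac{\delta^2}{2C}.$$
The left side increases with $R$, while $\delta$ and $C$ do not depend on $R$. Hence the same bound holds for $\chi(X|B)$.

**If $X$ is standard, equality holds.** Fix $Y$ and $R\ge\max(6,\|Y_1\|,\dots,\|Y_m\|)$. We use two routine facts.

First, there are tuples $y^{(k)}\in(M_k^{sa})^m$ of norm at most $R$ whose moments converge to those of $Y$. To see this, lift $Y$ from the ultrapower and apply conditional expectations onto matrix subalgebras. This gives arbitrarily good approximants in some dimensions. Repeating an approximant along the diagonal and padding with zeros gives approximants in all large dimensions.

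Second, $\gamma_k\{\max_j\|x_j\|>6\}\to0$. Indeed, by comparing volumes, the unit sphere of $\mathbb C^k$ has a $\frac14$-net of at most $9^{2k}$ points. The norm $\|x_j\|$ is at most twice the maximum of $|\langle x_jv,v\rangle|$ over this net, and each $\langle x_jv,v\rangle$ is $N(0,1/k)$. The probability is therefore at most $2n(81e^{-9/2})^k$, which tends to zero.

Now let $x$ have law $\gamma_k$. Lemma 2 with $\zeta=\pm1,\pm\mathrm i$ shows that $\Delta_s(x,y^{(k)})\to0$ in probability for each $s>0$. By (3) and the norm bound,
$$\Delta^{j,w}(x,y^{(k)})\to0\quad\text{in probability, for all }j,w.$$
By Lemma 1, $\Delta^{j,w}(X,Y)=0$. Induction on the number of $x$-letters, using (1), now shows that every moment of $(x,y^{(k)})$ converges in probability to the corresponding moment of $(X,Y)$. Hence, for all $l$ and $\varepsilon$,
$$\gamma_k\big(\Gamma_R(X|y^{(k)};k,l,\varepsilon)\big)\to1.$$
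By (7), $\chi_R(X|Y)=\frac n2\log2\pi e$. This holds for every $Y$ and all large $R$, so the theorem follows. ∎

## 5. The companion maximization statements

Two facts are immediate from the definition. Enlarging $Y$ cannot increase $\chi_R(X|Y)$. Also, for scalars $a_j>0$,
$$\chi(a_1X_1,\dots,a_nX_n|B)=\chi(X|B)+\sum_j\log a_j.\tag{8}$$
Once $Y$ has been chosen below, $\theta\in C_c^\infty(\mathbb R)$ denotes a real function equal to the identity on an open interval $I$ containing the spectra of all $X_j$ and $Y_i$. We apply it to each member of a tuple.

### 5.1. Fixing the whole distribution of $X$

Write $\chi(X)$, $\chi_R(X)$ and $\Gamma_R(X;k,l,\varepsilon)$ for the objects defined with $Y$ empty. For $n=1$, the next result is [S, Theorem 4.6]. For related results on tuples, obtained through orbital free entropy, see [HMU, BD]. The argument of Lemma 2 applies with Haar measure in place of Gaussian measure.

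**Proposition 3.** *If $\chi(X|B)=\chi(X)>-\infty$, then the algebra generated by $X$ is free from $B$.*

*Proof.* Suppose it is not. Take a shortest alternating product of centered elements of the two algebras that has nonzero trace. Its length is even: otherwise we could merge the last factor with the first, recenter, and obtain a shorter one. After rotation, it has the form $a_1(X)a_2(Y)\cdots a_{2r}(Y)$ for some $Y$ and polynomials $a_\nu$.

Put $c_\nu=a_\nu(\theta(x))$ for odd $\nu$ and $c_\nu=a_\nu(\theta(y))$ for even $\nu$. Define
$$W=c_1\cdots c_{2r},\qquad F=-\mathrm i\sum_{\nu=0}^{2r-1}(-1)^\nu\,\tau(c_1\cdots c_\nu)\,\tau(c_{\nu+1}\cdots c_{2r}).$$
By minimality, only the term $\nu=0$ survives at $(X,Y)$. So $\zeta F(X,Y)=2\delta>0$ for some $|\zeta|=1$.

Fix matrices $x,y$ and evaluate $W$ and $F$ at $(UxU^*,y)$, where $U$ is a Haar unitary matrix. Let $D_h$ now denote differentiation along $e^{\mathrm ith}U$ at $t=0$. Then $D_hc_\nu=\mathrm i[h,c_\nu]$ for odd $\nu$, and $D_hc_\nu=0$ for even $\nu$. By (5),
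$$k^2F=-\sum_\alpha D_{e_\alpha}W_\alpha.$$
Haar invariance gives $\mathbb E\,D_{e_\alpha}(W_\alpha g)=0$, so (6) holds with $F$ in place of $\Delta_s$. Since $\theta$ is bounded, so does (4), with constants independent of $k,x,y$. The last paragraph of the proof of Lemma 2 gives
$$\mathbb P\{\operatorname{Re}(\zeta F(UxU^*,y))\ge\delta\}\le e^{-ck^2},$$
where $c>0$ is independent of $k,x,y$.

For each large $R$, polynomial approximation gives $\operatorname{Re}(\zeta F)\ge\delta$ on $\Gamma=\Gamma_R(X|y;k,l,\varepsilon)$ once $l$ is large and $\varepsilon$ is small, for all $k$ and $y$. The set $\Gamma_0=\Gamma_R(X;k,l,\varepsilon)$ contains $\Gamma$ and is invariant under conjugation. By Fubini's theorem,
$$\lambda(\Gamma)=\int_{\Gamma_0}\mathbb P\{UxU^*\in\Gamma\}\,d\lambda(x)\le e^{-ck^2}\lambda(\Gamma_0).$$
Thus $\chi(X|B)\le\chi(X)-c$. Comparison with (2) shows that $\chi(X)<\infty$, so this contradicts the hypothesis. ∎

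### 5.2. Local maxima

Following [S], call $X$ a *local algebraic maximum* if the following holds. For every tuple $P$ of self-adjoint polynomials with coefficients in $B$, and all sufficiently small $t>0$, replacing each $X_j$ by
$$\frac{X_j+tP_j(X)}{\|X_j+tP_j(X)\|_2}$$
does not increase $\chi(\,\cdot\,|B)$.

**Proposition 4** (cf. [S, Proposition 4.4]). *Under the hypotheses of the theorem, suppose $\chi(X|B)>-\infty$. Then $X$ is a local algebraic maximum if and only if it is standard over $B$.*

Finiteness is implicit in the proof in [S] and cannot be dropped. For $B=\mathbb C$, the tuple $(1,\dots,1)$ is unchanged by all small normalized perturbations.

*Proof.* One direction follows from the theorem. For the other, fix $Y$ and self-adjoint polynomials $P_j(x,y)$. Put $d=\sum_j(\tau\otimes\tau)(\partial_jP_j)$, a real-valued function of $(x,y)$. We claim that, for some $K$ and all small $t>0$,
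$$\chi(X+tP(X,Y)\,|\,B)\ge\chi(X|B)+t\,d(X,Y)-Kt^2.\tag{9}$$

We use the Daleckii–Krein formula [Bh, Theorem V.3.3]. It states that $a\mapsto\theta(a)$ is $C^1$ on $M_k^{sa}$, and that in an eigenbasis of $a$ its derivative multiplies each entry by the divided difference of $\theta$ at the two corresponding eigenvalues.

Consequently, for fixed $y$, the map $V(x)=P(\theta(x),\theta(y))$ has Euclidean Lipschitz constant at most some $L$ independent of $k$ and $y$. Its components are also uniformly bounded in operator norm. If $tL\le\frac12$, then $T=\mathrm{id}+tV$ is injective, and the logarithmic series gives
$$\log\det DT\ge t\operatorname{div}V-nk^2L^2t^2.\tag{10}$$

Fix a large $R$ and let $x\in\Gamma_R(X|y;k,l,\varepsilon)$. Let $\eta$ be the largest fraction of eigenvalues outside $I$ among the matrices $a$ in $(x,y)$. By polynomial approximation, $\eta\to0$ as $l\to\infty$ and $\varepsilon\to0$, uniformly in $k,x,y$. The matrix $\theta(a)-a$ has rank at most $\eta k$. The operator $D\theta(a)-\mathrm{id}$ has rank at most $2\eta k^2$. Both have norm bounded independently of $k$. The chain rule and (5) therefore give
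$$k^{-2}\operatorname{div}V(x)=d(\theta(x),\theta(y))+O(\eta)=d(X,Y)+o(1).$$
Likewise, each moment of $(T(x),y)$ is within $o(1)$ of the corresponding moment of $(X+tP(X,Y),Y)$. The norms of $(T(x),y)$ are bounded by some $R'$ independent of $k,l,\varepsilon$.

Thus, given $l'$ and $\varepsilon'$, the map $T$ sends $\Gamma_R(X|y;k,l,\varepsilon)$ into $\Gamma_{R'}(X+tP(X,Y)|y;k,l',\varepsilon')$ once $l$ is large and $\varepsilon$ is small. By (10),
$$\chi_{R'}(X+tP(X,Y)\,|\,Y)\ge\chi_R(X|Y)+t\,d(X,Y)-nL^2t^2.$$
The same $T$ and $L$ work if further elements of $B$ are appended to $Y$, since those elements do not enter $V$. Taking the supremum over $R$ and then the infimum over these enlarged tuples proves (9).

Now let $X$ be a local algebraic maximum. Finiteness and (8) imply that no $X_j$ is zero. Taking $P=0$ and using (8) gives $\sum_j\log\|X_j\|_2\ge0$. Since $\sum_j\|X_j\|_2^2=n$, the arithmetic–geometric mean inequality forces $\|X_j\|_2=1$ for all $j$.

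For general $P$, (8) and (9) give
$$t\,d(X,Y)-Kt^2\le\sum_j\log\|X_j+tP_j(X,Y)\|_2=t\sum_j\tau(X_jP_j(X,Y))+O(t^2).$$
Divide by $t$, let $t\downarrow0$, and repeat with $-P$. We obtain $\sum_j\Delta^{j,P_j}(X,Y)=0$. The $P_j$ can be chosen independently, and self-adjoint polynomials span all polynomials. By Lemma 1, $X$ is standard over $B$. ∎
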